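\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}

\newcommand{\forceP}{\mathbb{P}}
\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\BMM}{\mathsf{BMM}}
\newcommand{\MA}{\mathsf{MA}_{\omega_1}}
\newcommand{\Stat}{\mathcal{S}}

\title{Bounded Martin's Maximum and the Nonstationary Ideal,
without Generic Ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffelner, Larson, Schindler and Wu proved that if $\BMM$ holds and there is a
Woodin cardinal, then stationarity in $\omega_1$ has no $\Sigma_1$-definition
from a parameter $A\subseteq\omega_1$. We give a short, self-contained proof.
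It starts from the definition of a Woodin cardinal, and a chain of elementary
submodels takes the place of the generic ultrapower of the stationary tower.
\end{abstract}

\section{Introduction}

A club witnesses that a subset of $\omega_1$ is nonstationary, so the ideal
$\NS$ is $\Sigma_1$-definable from $\omega_1$. Whether its complement is
$\Sigma_1$-definable too depends on the universe and on the parameter. Large
cardinals exclude the parameter $\omega_1$ (see \cite{LSS}), while $\PFA$ is
consistent with a definition from some $A\subseteq\omega_1$ (see \cite{HLSW2}).
Our subject is the first of the main theorems of \cite{HLSW}.

\begin{theorem}[Hoffelner, Larson, Schindler, Wu]\label{main}
Suppose that $\BMM$ holds and that there is a Woodin cardinal. If $\varphi$ is a
$\Sigma_1$-formula and $A\subseteq\omega_1$, then
$\{S\subseteq\omega_1:\varphi(S,A)\}$ is not the set of stationary subsets of
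$\omega_1$.
\end{theorem}

The proof in \cite{HLSW} forces with the stationary tower up to a Woodin
cardinal $\delta$ and finds a new stationary set in the generic ultrapower. It
rests on Woodin's theorem that this ultrapower is well-founded and closed under
${<}\delta$-sequences in the extension (\cite[Theorem 2.5.8]{La}). It also
quotes a theorem of Taylor and the fact that $\BMM$ implies
$2^{\aleph_1}=\aleph_2$.

We look below $V$ instead. The stationary set is chosen in $V$, and we make it
generic over a model of size $\aleph_1$. The resulting extension is a transitive
set in $V$, and a set which is stationary in $V$ is trivially stationary there.
So no ultrapower has to be constructed, and no well-foundedness or closure has
to be proved. Call a set $X$ \emph{small} if $\omega_1\subseteq X$ and
$|X|=\aleph_1$. All we need from the Woodin cardinal is the following.

\begin{theorem}\label{generic}
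Let $\delta$ be Woodin, let $\theta>2^\delta$ be regular, and let
$A\subseteq\omega_1$. Let $F$ map the small subsets of $H(\omega_2)$ into
$H(\omega_2)$. Then there are a small $X\prec H(\theta)$ with transitive
collapse $\pi:X\to\bar X$, a poset $\forceP\in X$, and a $\pi(\forceP)$-generic
filter $g\in V$ over $\bar X$, such that $A\in X$ and
\[ F(X\cap H(\omega_2))\in\bar X[g]. \]
\end{theorem}

Several ideas are borrowed. The plan of taking a stationary set from Taylor's
theorem, killing it, and applying $\BMM$ is that of \cite{HLSW}. The poset
$\forceP$ is Woodin's tower restricted to small sets, though we assume none of
its theory. Lemma~\ref{extend} is a pared-down form of Woodin's argument for
capturing predense sets by end-extensions (\cite[Section 2.5]{La}), which
descends from the antichain catching of \cite{FMS}. Models like our $X$ are
known as self-generic (see \cite{CZ}), and generic filters over collapsed
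submodels are a familiar tool for $\Sigma_1$-absoluteness (see \cite{Vi}). What
we offer is a direct route from these ideas to Theorem~\ref{main}. It takes
somewhat more space than the argument printed in \cite{HLSW}, because it
includes the large cardinal work which is quoted there.

We prove Theorem~\ref{generic} first and then derive Theorem~\ref{main}. The
reader is assumed to know basic forcing and elementary submodels.

\section{The Impossibility Result}

\subsection{Generic filters over small models}

This subsection proves Theorem~\ref{generic}; no forcing axiom is used. Fix
$\delta$ and $\theta$ as in its statement. We use Woodinness in the usual form
(\cite[Theorem 26.14]{Ka}): $\delta$ is inaccessible, and for every
$B\subseteq V_\delta$ there is a $\kappa<\delta$ which is
\emph{strong for $B$}. This means that for each $\lambda<\delta$ there is an
elementary $j:V\to M$, with $M$ transitive and critical point $\kappa$, such
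that
\[ j(\kappa)>\lambda,\qquad V_\lambda\subseteq M,\qquad
   j(B)\cap V_\lambda=B\cap V_\lambda. \]
By a \emph{model} we mean a small $X\prec H(\theta)$ with $\delta\in X$.

\begin{definition}
Consider the pairs $(u,a)\in V_\delta$ in which $a$ is a set of small subsets of
$u$. Let $\forceP$ consist of those such that for every partial function
$h:u^{<\omega}\to u$, some $W\in a$ is closed under $h$. Put $(v,b)\le(u,a)$ if
$u\subseteq v$ and $W\cap u\in a$ for all $W\in b$. For a model $X$, let $G_X$
consist of the pairs $(u,a)$ which belong to $X$ and satisfy $X\cap u\in a$.
\end{definition}

Every $(u,a)\in G_X$ belongs to $\forceP$. Otherwise $X$ would contain a
counterexample $h$, and $X\cap u\in a$ would be closed under $h$. Moreover
$G_X$ is a filter on $\forceP\cap X$. It is clearly closed upwards, and two
members $(u,a)$ and $(v,b)$ have the common extension
\[ \bigl(u\cup v,\ \{W\subseteq u\cup v: W\text{ is small},\
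   W\cap u\in a,\ W\cap v\in b\}\bigr)\in G_X. \]
We shall find an $X$ such that $G_X$ meets every dense set in $X$.

\begin{lemma}\label{reflect}
There are an inaccessible $\kappa<\delta$ and a $K\prec H(\theta)$ of size
$\kappa$, with $V_\kappa\cup\{\delta\}\subseteq K$, such that the following
holds. If $D\in K$, $D\subseteq V_\delta$ and $q\in D$, then
$q\in j(D\cap V_\kappa)$ for some elementary $j:V\to M$ with $M$ transitive and
critical point $\kappa$.
\end{lemma}

\begin{proof}
Fix Skolem functions for $(H(\theta),\in,\delta)$ and list their compositions as
$(t_n:n<\omega)$. Let $\kappa$ be strong for
$B=\{(n,s,y)\in V_\delta: y\in t_n(s)\}$, and let $K$ be the Skolem hull of
$V_\kappa$. Given $D$ and $q$, write $D=t_n(s)$ with $s$ a finite tuple from
$V_\kappa$, so that $D=\{y:(n,s,y)\in B\}$. Take a limit $\lambda<\delta$ with
$\kappa,q\in V_\lambda$, and take $j$ for $B$ and $\lambda$. Then
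$(n,s,q)\in j(B)$ and $j$ fixes $n$ and $s$, so $q\in j(D)$. Also
$q\in V_\lambda\subseteq j(V_\kappa)$.
\end{proof}

Fix such $\kappa$ and $K$. For models $X$ and $X'$, write $X\sqsubseteq X'$ if
$X\subseteq X'$ and $X'\cap v=X\cap v$ for all $v\in X\cap V_\kappa$. This
relation is transitive, and it implies $G_X\cap V_\kappa\subseteq G_{X'}$. The
union of a $\sqsubseteq$-chain of length at most $\omega_1$ is a model which
$\sqsubseteq$-extends each member of the chain.

\begin{lemma}\label{extend}
Let $X$ be a model with $\kappa\in X$, and let $D\in X\cap K$ be dense in
$\forceP$. Then there is a model $X'\sqsupseteq X$ such that $G_{X'}$ meets
$D\cap V_\kappa$.
\end{lemma}

\begin{proof}
Call $Y\subseteq V_{\kappa+1}$ \emph{good} if there are $\alpha<\kappa$,
$q=(u,a)\in D\cap V_\kappa$ and $W\in a$ such that
\begin{enumerate}
\item[(a)] $V_\alpha\subseteq u$ and $W\cap V_\alpha=Y\cap V_\kappa$;
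\item[(b)] if $f\in Y$ is a function, $w\in W^{<\omega}$ and $f(q,w)\in u$, then
$f(q,w)\in W$.
\end{enumerate}
The parameters of this definition are $\kappa$ and $D\cap V_\kappa$.

\medskip\noindent\textbf{Claim.} $X\cap V_{\kappa+1}$ is good.

\begin{proof}[Proof of the Claim]
Suppose not, and let $b$ be the set of small subsets of $V_{\kappa+1}$ which are
not good. Then $(V_{\kappa+1},b)$ lies in $G_X$, so it is a condition. Extend it
to some $q=(u,a)\in D$, and take $j:V\to M$ as in Lemma~\ref{reflect}. Choose
$W\in a$ closed under the partial function
\[ \langle f\rangle^\frown w\ \longmapsto\ j(f)(q,w)
   \qquad(f\in V_{\kappa+1},\ w\in u^{<\omega}), \]
which is understood to be defined when its value exists and lies in $u$. Put
$Y=W\cap V_{\kappa+1}$. Then $Y\in b$, because $q\le(V_{\kappa+1},b)$.

On the other hand $\kappa$, $q$ and $W$ witness in $M$ that $j(Y)$ is good.
Indeed $\kappa<j(\kappa)$ and $q\in j(D\cap V_\kappa)$, and $W\in M$ since $M$
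is transitive. As $|Y|<\kappa$, we have $Y\cap V_\kappa\in V_\kappa$, so
\[ j(Y)\cap j(V_\kappa)=j(Y\cap V_\kappa)=Y\cap V_\kappa=W\cap V_\kappa. \]
Together with $V_\kappa^M=V_\kappa\subseteq u$, this gives (a). Also
$j(Y)=\{j(f):f\in Y\}$, so (b) holds by the choice of $W$. By elementarity $Y$
is good, a contradiction.
\end{proof}

Let $\alpha$, $q=(u,a)$ and $W$ witness the Claim, and put
\[ X'=\{f(q,w): f\in X\text{ is a function},\ w\in W^{<\omega},\
   (q,w)\in\operatorname{dom}f\}. \]
This is a small set which includes $X\cup W\cup\{q\}$. It is elementary in
$H(\theta)$ by the Tarski--Vaught test: all pairs $(q,w)$ lie in
$V_\kappa\in X$, and $X$ contains functions on $V_\kappa$ which choose the
required witnesses. If $f\in X$ and $f(q,w)\in u$, then (b), applied to the
function $f\cap V_\kappa\in X\cap V_{\kappa+1}$, shows that $f(q,w)\in W$. Thus
$X'\cap u=W$, and so $q\in G_{X'}$. Finally (a) gives
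$X'\cap V_\alpha=X\cap V_\kappa$. Any $v\in X\cap V_\kappa$ is therefore a
subset of $V_\alpha$ and satisfies $X'\cap v=X\cap v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Each element of $H(\omega_2)$ is recovered from a subset of $\omega_1$ by a
Mostowski collapse, which can be carried out in $\bar X[g]\models\ZFC^-$. So we
may assume that the values of $F$ are subsets of $\omega_1$.

Start with a model $X_0$ containing $A$, $F$, $\kappa$ and $K$. By the usual
bookkeeping, build a continuous $\sqsubseteq$-chain of models
$(X_i:i\le\omega_1)$ in which Lemma~\ref{extend} is applied, at some step, to
each dense $D\in X_{\omega_1}\cap K$. Put
\[ X=X_{\omega_1}\cap K. \]
Since $K\in X_{\omega_1}$, we have $X\prec K\prec H(\theta)$. Since
$V_\kappa\cup\{\delta\}\subseteq K$, the set $X$ is a model containing $A$, $F$
and $\forceP$, and $G_{X_{\omega_1}}\cap V_\kappa\subseteq G_X$. Hence $G_X$
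meets every dense subset of $\forceP$ in $X$. In other words $g=\pi[G_X]$ is
$\pi(\forceP)$-generic over $\bar X$.

For $\xi<\omega_1$ let
\[ p_\xi=\bigl(H(\omega_2),\ \{N\subseteq H(\omega_2):
   N\text{ is small and }\xi\in F(N)\}\bigr). \]
The sequence $\vec p=(p_\xi:\xi<\omega_1)$ is in $X$, and for all $\xi<\omega_1$
\[ \xi\in F(X\cap H(\omega_2))\iff p_\xi\in G_X\iff\pi(\vec p)(\xi)\in g. \]
So $F(X\cap H(\omega_2))\in\bar X[g]$.
\end{proof}

\subsection{Impossibility under $\BMM$ and a Woodin cardinal}

We now derive Theorem~\ref{main}. We use $\BMM$ in the form given by Bagaria
\cite{Ba}: a $\Sigma_1$-statement with parameters in $H(\omega_2)$ is true if it
is forced by a poset which preserves stationary subsets of $\omega_1$. This
implies $\MA$.

Under $\MA$ we have almost disjoint coding (\cite[Chapter II, \S2]{Ku}): if
$(b_\xi:\xi<\omega_1)$ are almost disjoint infinite subsets of a countable set
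and $I\subseteq\omega_1$, then $I=\{\xi: c\cap b_\xi\text{ is infinite}\}$ for
some $c$. The next two facts are classical, and we include their short proofs.

\begin{fact}[Taylor \cite{Ta}]\label{taylor}
Assume $\MA$, and let $S_\alpha\subseteq\omega_1$ be stationary for
$\alpha<\omega_1$. Then there is a stationary $E\subseteq\omega_1$ such that
every $S_\alpha\setminus E$ is stationary.
\end{fact}

\begin{proof}
Fix distinct $r_\xi\in2^\omega$ for $\xi<\omega_1$, and put
$U_t=\{\xi:t\subseteq r_\xi\}$ for $t\in2^{<\omega}$. For each $\alpha$, pick
$\xi_\alpha\in S_\alpha$ above $\alpha$ and outside those of the countably many
sets $S_\alpha\cap U_t$ which are nonstationary. The set
$I=\{\xi_\alpha:\alpha<\omega_1\}$ misses the club of ordinals closed under
$\alpha\mapsto\xi_\alpha$. By almost disjoint coding there is
$c\subseteq2^{<\omega}$ such that $\xi\in I$ if and only if
$r_\xi{\upharpoonright}m\in c$ for infinitely many $m$. So $\omega_1\setminus I$
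is the union of the sets
\[ E_n=\{\xi<\omega_1: r_\xi{\upharpoonright}m\notin c\text{ for all }m\ge n\}, \]
and some $E=E_n$ is stationary. Given $\alpha$, choose $m\ge n$ with
$t=r_{\xi_\alpha}{\upharpoonright}m\in c$. Then $S_\alpha\cap U_t$ is disjoint
from $E$, and it is stationary because it contains $\xi_\alpha$.
\end{proof}

\begin{fact}[Baumgartner, Harrington, Kleinberg \cite{BHK}]\label{club}
For stationary $R\subseteq\omega_1$, there is a poset which adds a club subset
of $R$, preserves $\omega_1$, and preserves every stationary subset of $R$.
\end{fact}

\begin{proof}
Use the countable closed subsets of $R$ with a largest element, ordered by
end-extension. Let $S\subseteq R$ be stationary, $c$ a condition and $\dot C$ a
name for a club. Take a countable elementary submodel $Z$ of a large $H(\chi)$,
containing these objects, with $\beta=Z\cap\omega_1\in S$. The union of a
descending $Z$-generic sequence below $c$, with $\beta$ added, is a condition
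forcing $\beta\in\dot C$. This condition also decides all values of any name in
$Z$ for a map from $\omega$ to $\omega_1$, so $\omega_1$ is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Stat$ be the set of stationary subsets of $\omega_1$. Suppose that
$\Stat=\{S\subseteq\omega_1:\varphi(S,A)\}$, and write $\varphi(S,A)$ as
$\exists w\,\psi(w,S,A)$ with $\psi$ bounded. For each small
$N\subseteq H(\omega_2)$, use Fact~\ref{taylor} to choose $E_N\in\Stat$ such
that $S\setminus E_N\in\Stat$ for all $S\in\Stat\cap N$. By L\'evy absoluteness
there is $w_N\in H(\omega_2)$ with $\psi(w_N,E_N,A)$.

Apply Theorem~\ref{generic} to $F(N)=(E_N,w_N)$, obtaining $X$, $\pi$, $\forceP$
and $g$, and now let $N=X\cap H(\omega_2)$. As $\omega_1\subseteq X$, we have
$\pi(A)=A$ and $\pi(\Stat)=\Stat\cap N$. Let $\Phi(A,\Stat)$ be the statement
\begin{quote}
there is $E\subseteq\omega_1$ such that $\varphi(E,A)$ holds and $S\setminus E$
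is a stationary subset of $\omega_1$ for every $S\in\Stat$.
\end{quote}
Then $\bar X[g]\models\Phi(A,\pi(\Stat))$, as witnessed by $E_N$. Indeed
$\bar X[g]$ contains $E_N$ and $w_N$, its $\omega_1$ is the true one, and its
clubs are clubs of $V$. By the forcing theorem and elementarity, some
$p\in\forceP$ forces $\Phi(\check A,\check\Stat)$ over $H(\theta)$. It does so
over $V$ as well, because every subset of $\omega_1$ in the extension has a name
in $H(\theta)$.

Force with $\forceP$ below $p$, and take $E$ as in $\Phi(A,\Stat)$. Since
$\omega_1^V\in\Stat$, the cardinal $\omega_1$ is preserved and
$\omega_1\setminus E$ is stationary. Next add a club subset of
$\omega_1\setminus E$ by Fact~\ref{club}. For each $S\in\Stat$ the set
$S\setminus E$ stays stationary, so this two-step iteration preserves all
stationary subsets of $\omega_1$ from $V$. It forces
\[ \exists E\subseteq\omega_1\ \exists C\ \bigl(\varphi(E,A)\ \wedge\
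   C\text{ is club in }\omega_1\ \wedge\ C\cap E=\emptyset\bigr), \]
which is $\Sigma_1$ in $A$ and $\omega_1$. By $\BMM$, some nonstationary set $E$
in $V$ satisfies $\varphi(E,A)$. This contradicts the choice of $\varphi$.
\end{proof}

\subsection{An open question}

The Woodin cardinal entered only through Lemma~\ref{reflect}. We do not know
whether it can be dropped.

\begin{question}
Does the conclusion of Theorem~\ref{main} follow from $\BMM$ alone?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ba} J. Bagaria, \emph{Bounded forcing axioms as principles of generic
absoluteness}, Arch. Math. Logic 39 (2000), 393--401.

\bibitem{BHK} J. Baumgartner, L. Harrington and E. Kleinberg, \emph{Adding a
closed unbounded set}, J. Symb. Log. 41 (1976), 481--482.

\bibitem{CZ} S. Cox and M. Zeman, \emph{Ideal projections and forcing
projections}, J. Symb. Log. 79 (2014), 1247--1285.

\bibitem{FMS} M. Foreman, M. Magidor and S. Shelah, \emph{Martin's Maximum,
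saturated ideals, and non-regular ultrafilters. Part I}, Ann. of Math. 127
(1988), 1--47.

\bibitem{HLSW} S. Hoffelner, P. Larson, R. Schindler and L. Wu, \emph{Forcing
axioms and the definability of the nonstationary ideal on the first
uncountable}, J. Symb. Log., published online 2023. We refer to the version
arXiv:2208.05288.

\bibitem{HLSW2} S. Hoffelner, P. Larson, R. Schindler and L. Wu, \emph{PFA and
the definability of the nonstationary ideal}, J. Symb. Log. (2025),
doi:10.1017/jsl.2025.31.

\bibitem{Ka} A. Kanamori, \emph{The Higher Infinite}, second edition, Springer,
2003.

\bibitem{Ku} K. Kunen, \emph{Set Theory: An Introduction to Independence
Proofs}, North-Holland, 1980.

\bibitem{La} P. Larson, \emph{The Stationary Tower}, University Lecture Series
32, American Mathematical Society, 2004.

\bibitem{LSS} P. L\"ucke, R. Schindler and P. Schlicht,
\emph{$\Sigma_1(\kappa)$-definable subsets of $\mathrm{H}(\kappa^+)$},
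J. Symb. Log. 82 (2017), 1106--1131.

\bibitem{Ta} A. D. Taylor, \emph{Regularity properties of ideals and
ultrafilters}, Ann. Math. Logic 16 (1979), 33--55.

\bibitem{Vi} M. Viale, \emph{Martin's maximum revisited}, arXiv:1110.1181.

\end{thebibliography}

\end{document}
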